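\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{A stable and geodesically complete bounce with negative spatial curvature in Horndeski/Galileon cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonsingular bounce in Horndeski gravity that has no ghost or gradient instability at any time, although its spatial curvature is negative and its Planck mass is constant. The theory contains the Einstein--Hilbert term, one shift-symmetric scalar with a cubic Galileon interaction, and no other matter. The solution is homogeneous and causally geodesically complete, and it joins a contracting to an expanding de Sitter phase. The scalar mode propagates with a uniformly nondegenerate acoustic metric, and the spatial curvature can be arbitrarily small compared with the asymptotic Hubble scale. The no-go theorem for open universes is evaded because the scalar has a constant comoving spatial gradient. We also prove that, in the same class of theories and backgrounds, such a bounce is impossible if either the gradient or the curvature vanishes. Near the bounce the solution is anisotropic and the scalar mode is superluminal.
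\end{abstract}

\maketitle

\section{Introduction}

A bounce replaces the initial singularity by a transition from contraction to expansion. If space is noncompact, Penrose's theorem \cite{Penrose} then calls for a violation of the null convergence condition. Horndeski theory \cite{Horndeski}, and already its cubic subclass \cite{DPSV,KYY}, can provide such a violation without ghost or gradient instabilities, and bounces that are stable for a finite time have long been known \cite{Qiu,GBounce,IS1}.

Stability at all times is much harder to achieve. A {\it no-go} theorem excludes it for flat Friedmann--Robertson--Walker (FRW) solutions, in the cubic subclass \cite{LMR} and in the full theory \cite{Kobayashi}, unless the gravitational sector degenerates asymptotically. The theorem extends to several scalars \cite{AKmulti} and to open universes \cite{AKopen}, and there is a version for certain time-dependent spherical backgrounds \cite{MSharov}. Closed universes are exempt, since de Sitter space already bounces in closed slicing.

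Banerjee, Cai and Saridakis \cite{BCS} argued that the theorem can be evaded within Horndeski theory, by letting the function $\Theta$ of the scalar perturbations cross zero or by making the evolution cyclic. As we recall below, neither suffices; for the crossing this was pointed out in \cite{MRV}. The established ways out are reviewed in \cite{Review}. One may let the effective Planck mass vanish asymptotically \cite{Kobayashi,APR}, let the tensor kinetic term vanish together with $\Theta$ \cite{IS2}, or impose $\Theta\equiv0$, which removes the propagating scalar \cite{MShten}. Alternatively one may leave the theory, by adding beyond-Horndeski operators \cite{CaiEFT,Creminelli} or torsion \cite{Torsion}. Vector bounces have also been proposed recently \cite{Nilsson}.

In this work we prove that a completely stable bounce exists in single-field Horndeski theory without any of these devices and without positive spatial curvature. To our knowledge it is the first such solution. We relax one assumption of the FRW theorems, namely that the scalar is constant on the surfaces of homogeneity. A profile linear in a spatial coordinate is compatible with homogeneity when the theory is shift symmetric, as was used for dark energy on flat slices in \cite{Motion}. We combine it with hyperbolic slices, obtaining a tilted Bianchi V model in the sense of \cite{KingEllis}. As in \cite{IS1,BCS}, we reconstruct the Lagrangian from the solution.

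The paper is organized as follows. In Section \ref{sec:nogo} we recall the no-go theorem, derive the stability conditions for our backgrounds, and show that the gradient and the curvature are both needed. In Section \ref{sec:evade} we construct the bounce. Section \ref{sec:concl} contains our conclusions.

\section{The theoretical {\it no-go} theorem}
\label{sec:nogo}

On a flat FRW background with scale factor $a$, the gradient coefficients ${\cal F}_S,{\cal F}_T$ of scalar and tensor modes and the tensor kinetic coefficient ${\cal G}_T$ obey \cite{Kobayashi}
\begin{equation}
\dot\xi=a({\cal F}_S+{\cal F}_T),\qquad \xi\equiv a{\cal G}_T^2/\Theta .
\end{equation}
If these coefficients are positive, the smooth function $1/\xi$ decreases wherever $\Theta\neq0$. Thus, if $\Theta<0$ at one time, $\xi$ stays negative afterwards and $\int^{\infty}a{\cal F}_Tdt$ converges. If $\Theta>0$ at one time, the integral converges in the past. The number of bounces and of zeros of $\Theta$ plays no role, so the mechanisms of \cite{BCS} do not evade the theorem. The obstruction is that $\Theta$ cannot pass from negative to positive values. We now examine it on a wider class of backgrounds.

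\subsection{Theory and stability conditions}

We use the signature $(-+++)$, set $M_{pl}=1$, and consider
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\tfrac12R+K(X)-G_3(X)\Box\phi\right],\qquad X=-\tfrac12\phi^\mu\phi_\mu ,
\label{action}
\end{equation}
with $K$ and $G_3$ smooth. Indices on $\phi$ and $X$ denote covariant derivatives, and we abbreviate
\begin{equation}
\gamma=G_{3,X},\qquad f=X\gamma,\qquad M=K_{,X}-\gamma\Box\phi .
\end{equation}
The field equations are $G_{\mu\nu}=T_{\mu\nu}$ and ${\cal E}\equiv\nabla_\mu(M\phi^\mu-\gamma X^\mu)=0$, where
\begin{equation}
T_{\mu\nu}=M\phi_\mu\phi_\nu-\gamma(X_\mu\phi_\nu+X_\nu\phi_\mu)+g_{\mu\nu}(K+\gamma X^\rho\phi_\rho),
\qquad \nabla^\mu T_{\mu\nu}={\cal E}\phi_\nu .
\label{T}
\end{equation}

Perturbations can be demixed on any background \cite{DPSV,STV}. Write $\delta\phi=\pi$ and $\delta g_{\mu\nu}=\hat h_{\mu\nu}+2\gamma(\phi_\mu\phi_\nu+Xg_{\mu\nu})\pi$. The two-derivative part of the quadratic Lagrangian is then that of general relativity for $\hat h_{\mu\nu}$, plus $-\frac12Z^{\mu\nu}\partial_\mu\pi\partial_\nu\pi$. To obtain the acoustic metric $Z^{\mu\nu}$ one expands
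\[
{\cal E}=K_{,X}\Box\phi+K_{,XX}X^\mu\phi_\mu-\gamma\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}-R_{\mu\nu}\phi^\mu\phi^\nu\right]-\gamma_{,X}\left[X^\mu\phi_\mu\Box\phi+X^\mu X_\mu\right],
\]
substitutes $R_{\mu\nu}\phi^\mu\phi^\nu=2X(XM+2\gamma X^\mu\phi_\mu+K)$ from the Einstein equations, and differentiates with respect to $\phi_{\mu\nu}$. This gives
\begin{align}
Z^{\mu\nu}&=\cA g^{\mu\nu}+2\gamma\phi^{\mu\nu}-\cB\phi^\mu\phi^\nu+\gamma_{,X}(X^\mu\phi^\nu+X^\nu\phi^\mu),\label{Z}\\
\cA&=K_{,X}-2\gamma\Box\phi-\gamma_{,X}X^\mu\phi_\mu-2f^2,\qquad
\cB=K_{,XX}-\gamma_{,X}\Box\phi+4X\gamma^2 .\nonumber
\end{align}

Following \cite{Babichev,STV}, we call a solution with time function $t$ {\it stable} if at every point
\begin{itemize}
\item[(S1)] $D\equiv-Z^{\mu\nu}\partial_\mu t\,\partial_\nu t>0$;
\item[(S2)] there is a timelike vector $u^\mu$ such that $Z^{\mu\nu}$ is positive definite on the covectors that annihilate $u^\mu$.
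\end{itemize}
Then $Z^{\mu\nu}$ has signature $(-+++)$, so there are no ghost or gradient instabilities. Moreover, the slices of constant $t$ are spacelike for both metrics, and the energy along $u^\mu$ is positive for short-wavelength scalar and gravitational waves alike. On FRW backgrounds ${\cal F}_T={\cal G}_T=1$, and (S1), (S2) reduce to the conditions ${\cal G}_S,{\cal F}_S>0$ of the no-go theorem.

\subsection{Homogeneous backgrounds with a spatial gradient}

We take
\begin{equation}
ds^2=-dt^2+a^2(t)dx^2+b^2(t)e^{2\kappa x}(dy^2+dz^2),\qquad \phi=\chi(t)+cx ,
\label{ansatz}
\end{equation}
with constants $\kappa$ and $c$, and define
\begin{equation}
\alpha=\frac{\dot a}{a},\quad h=\frac{\dot b}{b},\quad \sigma=\alpha-h,\quad \theta=\alpha+2h,\quad
\lambda=\frac\kappa a,\quad p=\dot\chi,\quad q=\frac ca .
\end{equation}
The slices are flat for $\kappa=0$ and are otherwise hyperbolic spaces of curvature $-\lambda^2$. We have $2X=p^2-q^2$ and $\dot X=p\dot p+\alpha q^2$. All components below refer to the orthonormal frame of (\ref{ansatz}). In it,
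\begin{gather*}
\phi_{00}=\dot p,\qquad \phi_{01}=-\alpha q,\qquad \phi_{11}=-\alpha p,\qquad \phi_{22}=\phi_{33}=\lambda q-hp,\\
G_{00}=h^2+2\alpha h-3\lambda^2,\quad G_{01}=2\sigma\lambda,\quad G_{11}-G_{22}=\dot\sigma+\theta\sigma,\quad G_{00}+G_{11}=2(\sigma h-\dot h-\lambda^2).
\end{gather*}
For $c\ne0$ put $n=\kappa/c$, so that $\lambda=nq$. The Einstein equations become
\begin{align}
Mp&=\gamma\dot X+2n\sigma,\label{e1}\\
\dot\sigma&=Mq^2-\theta\sigma,\label{e2}\\
\dot h&=\sigma h-\lambda^2+XM-2n\sigma p,\label{e3}\\
K&=2n\sigma p-h^2-2\alpha h+3\lambda^2 .\label{e4}
\end{align}
The nonzero components of (\ref{Z}) are
\begin{align}
D=-Z^{00}&=\cA-2\gamma\dot p-2\dot\gamma p+\cB p^2, & Z^{01}&=q(2\gamma\alpha+\cB p-\dot\gamma),\nonumber\\
Z^{11}&=\cA-2\gamma\alpha p-\cB q^2, & Z^{22}=Z^{33}&=\cA-2\gamma(hp-\lambda q).
\label{Zcomp}
\end{align}
We also need $Z_\perp\equiv Z^{\mu\nu}m_\mu m_\nu$, where the covector $m_\mu=(q,p,0,0)$ annihilates $\phi^\mu$.

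Where $p\neq0$, let $\tau=q^2/p^2$ and $L=2X\alpha/p+2hp-2\lambda q$. Then $\Box\phi=-\dot X/p-L$, and (\ref{e1}) gives $K_{,X}=2n\sigma/p-\gamma L$. Substituting in (\ref{Zcomp}), we find
\begin{align}
\cA&=2(\gamma\dot X+n\sigma)/p+\gamma L+\dot\gamma p-2f^2,\label{A}\\
Z^{22}&=2(n\sigma+f\alpha)/p-2f^2+(2\gamma+p^2\gamma_{,X})\dot X/p,\label{Z22}\\
Z_\perp&=4X\left[(n\sigma-f\alpha)/p+\gamma(hp-\lambda q)-f^2\right]+2p\dot f,\label{Zperp}\\
D&=p^2K_{,XX}+D_0,\qquad D_0=2(n\sigma+\gamma\alpha q^2)/p+\gamma L-2f^2+p^2(\gamma_{,X}L+4X\gamma^2).\label{D0}
\end{align}
The evolution equations read
\begin{equation}
\dot p=\frac{\dot X}{p}-\alpha\tau p,\qquad
\dot\sigma=\frac{\gamma q^2\dot X}{p}+(2n\tau p-\theta)\sigma,\qquad
\dot h=\frac{f\dot X}{p}+\sigma h-\lambda^2-n(1+\tau)\sigma p .
\label{evol}
\end{equation}

The following identity controls the sign of $D$:
\begin{equation}
D\dot X=\cS\equiv2n\sigma p\,(2n\tau p-\theta+\alpha\tau)
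+\gamma p^3\left[E^2+\tau h^2+n\sigma p(3+\tau^2)-4n\alpha\tau p+n^2(3-\tau)\tau p^2\right],
\label{key}
\end{equation}
where $E=(1-\tau)\alpha-h$. To derive it, insert $K_{,XX}\dot X=\frac{d}{dt}(2n\sigma/p-\gamma L)$ in (\ref{D0}):
\[
D\dot X=p^2\left[2n\frac{d}{dt}\frac{\sigma}{p}-\gamma\dot L\right]
+\dot X\left[\frac{2n\sigma}{p}+\gamma L+\frac{2\gamma\alpha q^2}{p}-2f^2+4X\gamma^2p^2\right].
\]
By (\ref{evol}), the part of the first term proportional to $\dot X$ is
\[
\dot X\left[2n\gamma q^2-2n\sigma/p-2\gamma(\alpha p-X\alpha/p+hp)-2X\gamma^2(p^2+q^2+X)\right],
\]
and it cancels the second term. The remaining part is found by setting $\dot X=0$ in (\ref{evol}). Then $\dot\alpha=-\sigma(\alpha+h)-\lambda^2-n(1-\tau)\sigma p$ and
\[
\dot L/p=(1-\tau)(\dot\alpha+\tau\alpha^2)+2\dot h-2\tau\alpha h+4n\alpha\tau p ,
\]
which equals minus the square bracket in (\ref{key}). The derivative of $\sigma/p$ supplies the first term of $\cS$.

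\subsection{The gradient and the curvature are both needed}

We say that a solution is a {\it de Sitter bounce} if, as $t\to\pm\infty$, the rates $\alpha$ and $h$ have a common limit $H_\pm$ with $H_-<0<H_+$, $p$ has a finite limit, and $Z^{\mu\nu}\to{\rm diag}(-D_\pm,F_\pm,F_\pm,F_\pm)$ with $D_\pm,F_\pm>0$.

\begin{theorem}\label{thm:nogo}
Let $c\kappa=0$. Define $\Xi=h-2X^2\gamma/p$ for $X>0$ and $\Xi=h$ for $X\le0$. On a stable solution of the form (\ref{ansatz}), if $\Xi$ is negative at one time, it is negative at all later times. In particular there is no stable de Sitter bounce.
\end{theorem}

In the FRW case $\Xi=\Theta$, and the statement is that of \cite{LMR,AKopen}. The new case is $c\neq0$, where $\phi_\mu$ may become null or spacelike.

{\it Proof.} The function $\Xi$ is $C^1$. It suffices to show that $\dot\Xi\le C(t)\,\Xi$ with $C$ locally bounded.

If $c=0$, the $00+11$ equation is $\dot h=\sigma h-\lambda^2-Mp^2/2+\gamma\dot Xp$. With (\ref{Zcomp}) it gives
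\begin{equation}
\dot\Xi=\alpha\Xi-\Xi^2-\lambda^2-\tfrac12p^2Z^{11}.
\label{ric0}
\end{equation}
Here $Z^{\mu\nu}$ is diagonal, so $Z^{11}>0$ and the claim follows.

Now let $\kappa=0$ and $c\ne0$. For $p\ne0$, Eqs. (\ref{e1}) and (\ref{key}) give
\begin{equation}
DM=\gamma^2p^2(E^2+\tau h^2).
\label{DM}
\end{equation}
On an interval where $p\equiv0$ we have instead $D=M-2f^2$. By continuity, $M\geq0$ everywhere. For $X\le0$, Eq. (\ref{e3}) therefore gives $\dot h\le\sigma h$.

For $X>0$ write $\beta=2X^2\gamma/p=(1-\tau)fp$. Equations (\ref{evol}) and (\ref{Zperp}) give
\[
\dot\beta=(1-\tau)p\dot f+(1+\tau)XM+\tau\alpha\beta,\qquad
\tfrac12(1-\tau)Z_\perp=(1-\tau)(p\dot f-\alpha\beta)+2h\beta-\beta^2 ,
\]
and hence
\begin{equation}
\dot\Xi=\alpha\Xi-\Xi^2-\tfrac12(1-\tau)(q^2M+Z_\perp).
\label{ric1}
\end{equation}
From (\ref{Zcomp}) and (\ref{A}), $Z^{0\mu}m_\mu=\gamma pq(E-\Xi)$. Since $Z^{\mu\nu}$ is Lorentzian and $D>0$, we have $Z_\perp\ge-(Z^{0\mu}m_\mu)^2/D$. Using this and (\ref{DM}) in (\ref{ric1}), we obtain
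\[
\dot\Xi\le\Xi\left[\alpha-\Xi+Xq^2\gamma^2(\Xi-2E)/D\right],
\]
as required.

Finally, consider either end of a de Sitter bounce. If $p\to0$, then $\Xi\to H_\pm$. Otherwise $\Xi$ tends to some $\Xi_\pm$, and (\ref{ric0}) or (\ref{ric1}) gives $H_\pm\Xi_\pm=\Xi_\pm^2+p^2F_\pm/2>0$. In both cases $\Xi$ is negative in the far past and positive in the far future, which is impossible. \hfill$\square$

\section{Evading the theoretical no-go theorem}
\label{sec:evade}

The proof above suggests where to look. When $X=0$, the surface of constant $\phi$ is null, and the role of $\Theta$ is played by its expansion, which is proportional to $h-\lambda q/p$. If $\phi_\mu$ passes through a spacelike phase in which $p$ changes sign, it enters along one null direction and leaves along the other. On flat slices both directions have expansion $h$. On hyperbolic slices they have $h-\lambda$ and $h+\lambda$, so the sign can change even though $h$ decreases. We now show that this can be realized.

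\begin{theorem}\label{thm:main}
For every $\ell>0$ there are smooth functions $K(X)$, $G_3(X)$ and a smooth solution of (\ref{action}) of the form (\ref{ansatz}), with $c=-\kappa\ne0$ and $t\in\mathbb R$, such that:
\begin{itemize}
\item[(i)] it is stable at all times, and the components of $Z^{\mu\nu}$ and of its inverse are bounded;
\item[(ii)] it is a de Sitter bounce, even in $t$, with $H_\pm=\pm H$, and $a(t)$ has a single minimum;
\item[(iii)] it has bounded curvature, and all timelike and null geodesics are complete;
\item[(iv)] the spatial curvature radius satisfies $1/\lambda\ge\ell/H$ at all times.
\end{itemize}
\end{theorem}

The solution consists of a fast stage around $t=0$, in which $X$ changes sign, and a slow stage, in which $X$ is almost constant. It depends on three parameters, fixed in this order: $\delta$ small, $\epsilon$ small, and $k$ large.

\subsection{Reconstruction}

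From now on $n=-1$ and $q=-\lambda$. Suppose that smooth functions $a,b,p,M,\gamma$ of $t\ge0$ obey (\ref{e1})--(\ref{e3}), with $\dot X>0$ for $t>0$. Regard $\gamma$ as a function of $X$, and define $K(X)$ by (\ref{e4}). We claim that all field equations of the resulting theory hold.

By construction, $G_{\mu\nu}=T_{\mu\nu}+s\,\phi_\mu\phi_\nu$, where $T_{\mu\nu}$ is the stress tensor of that theory and $s=M-K_{,X}+\gamma\Box\phi$. The Bianchi identity gives
\[
\left[{\cal E}+\nabla_\mu(s\phi^\mu)\right]\phi_\nu=sX_\nu .
\]
For $t>0$ the covectors $\phi_\nu$ and $X_\nu$ are independent, since only the first has an $x$ component. Thus $s=0$ and ${\cal E}=0$, as claimed. We still have to check that $K$ and $\gamma$ are smooth at the ends of the range of $X$.

It is convenient to use $w=h+p$. Substituting $\alpha=\sigma+w-p$ in (\ref{e4}) and (\ref{key}), we get
\begin{align}
-K&=3h^2+2\sigma w-3\lambda^2,\label{Kw}\\
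\cS/p&=2(1+f)(1-\tau)\sigma(\sigma-3p)+2\sigma w(3-\tau-2\tau f)+\gamma\lambda^2w\left[(1+\tau)w+2(1-\tau)p\right].\label{Sw}
\end{align}
If $X,\sigma\ge0$ and $p,w,\gamma>0$, then $\tau\le1$ and $(1-\tau)p\le\sqrt{2X}$, so that
\begin{equation}
\cS/p\ \ge\ \sigma\left[4w-6(1+f)\sqrt{2X}\right]+\gamma\tau w\left(p^2w-4X\sigma\right).
\label{Sbound}
\end{equation}

\subsection{The fast stage}

We prescribe
\begin{equation}
p=\frac t\epsilon,\qquad M=\frac{\mu(p)}{\epsilon},\qquad \mu(p)=\frac1{1+2\delta-p^2},
\end{equation}
with $\lambda=1$ and $h=\sigma=0$ at $t=0$. With a prime for $d/dp$, Eqs. (\ref{e1})--(\ref{e3}) become
\begin{equation}
\lambda'=-\epsilon\alpha\lambda,\qquad \sigma'=\mu\lambda^2-\epsilon\theta\sigma,\qquad
h'=X\mu+\epsilon(\sigma h-\lambda^2+2\sigma p),\qquad
\gamma=\frac{\mu p+2\epsilon\sigma}{p+\epsilon\alpha\lambda^2}.
\label{fast}
\end{equation}
For small $\epsilon$ the solution exists on $p^2\le1+9\delta/5$ and is analytic in $(p,\epsilon)$, including $\epsilon=0$. The functions $\sigma,h,w$ are odd in $p$, and $\lambda$ is even. Hence $X,\gamma,K$ and $\cS/p$ are analytic in $(p^2,\epsilon)$. Since $X'/p=1+O(\epsilon)$, we have $\dot X>0$ for $t>0$. For the same reason $K$ and $\gamma$ are analytic in $(X,\epsilon)$, also at the endpoint $X=-1/2$.

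At $\epsilon=0$ the solution is explicit:
\begin{equation}
\lambda=1,\quad X=\frac{p^2-1}{2},\quad \gamma=\mu=\frac1{2(\delta-X)},\quad
\sigma=\frac{{\rm artanh}\,(p/\sqrt{1+2\delta})}{\sqrt{1+2\delta}},\quad w=\int_0^p(1+f)\,dp .
\label{limit}
\end{equation}
Thus $G_3=-\frac12\ln(\delta-X)+O(\epsilon)$. The functions $\gamma$, $\gamma_{,X}$ and $f_{,X}$ are positive, and so is $\alpha/p=p^{-1}\int_0^p(1+X)\mu\,dp$. We end the stage at the time $t_1$ at which $f=2$, and denote the values there by a subscript 1. At $\epsilon=0$ we have $X_1=4\delta/5$.

{\it Gradient terms.} As $\epsilon\to0$, $K$ and its derivatives stay bounded, while $\epsilon\Box\phi\to-1$ and $\epsilon\dot X\to p$. Hence $\epsilon\cA\to2\gamma+p^2\gamma_{,X}$ and $\epsilon\cB\to\gamma_{,X}$. By (\ref{Zcomp}),
\begin{equation}
\epsilon Z^{11}\to2f_{,X}>0,\qquad \epsilon Z^{22}\to2\gamma+p^2\gamma_{,X}>0
\label{fastZ}
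\end{equation}
uniformly on $[0,p_1]$. So (S2) holds for small $\epsilon$, with $u=\partial_t$.

{\it Kinetic term.} By (\ref{key}), $D=\epsilon(\cS/p)/(X'/p)$. It therefore suffices to show that $\cS/p>0$ on $[0,p_1]$ at $\epsilon=0$.

First let $0<p\le1$, so that $\tau=1/p^2$. Put $j=-f=(1-p^2)\mu/2$ and $v=w/p$. Then $0\le j<1/2$ and $1/2<v\le1$. Since $\mu$ increases and $\mu(0)\ge(1-p^2)\mu(p)$, we have
\[
(1-p^2)\mu p\le\sigma\le\mu p,\qquad (1-p^2)\sigma\le2jp .
\]
Multiplying (\ref{Sw}) by $p^2$ gives
\[
p\,\cS=2(1-j)(1-p^2)\sigma(3p-\sigma)+2\sigma w(3p^2-1+2j)+\mu w\left[(1+p^2)w-2(1-p^2)p\right],
\]
and the bounds on $\sigma$ imply
\[
\cS/\sigma\ \ge\ 2(1-j)(3-3p^2-2j)+v(6p^2-4+4j)+v^2(1+p^2).
\]
For fixed $j$ and $v$ the right side is affine in $p^2$. At $p^2=0$ it equals $2(1-j)(3-2j-2v)+v^2\ge1/4$. At $p^2=1$ it equals $-4j(1-j)+v(2+4j)+2v^2\ge1/2$. Therefore $\cS/p\ge\sigma/(4p)\ge\mu(0)/4$, and by continuity this holds at $p=0$ too.

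Next let $1\le p\le p_1$. Here $0\le f\le2$, $w>1/2$ and $X\le4\delta/5$, while $\sigma=\frac12\ln(1/\delta)+O(1)$ as $\delta\to0$. For small $\delta$ we thus have
\begin{equation}
w>\tfrac12,\qquad \sqrt{2X}<\tfrac1{12},\qquad p^2w>6X\sigma ,
\label{cond1}
\end{equation}
and (\ref{Sbound}) gives $\cS/p>0$.

Finally, (\ref{Kw}) shows that $\Lambda\equiv-K(X_1)>\sigma_1-3$, which diverges as $\delta\to0$. We fix $\delta$ so small that also
\begin{equation}
\Lambda>12p_1^2>1,\qquad \Lambda>3\ell^2 .
\label{cond2}
\end{equation}
All these inequalities are strict. We can therefore fix $\epsilon>0$ so small that the fast stage is stable, that $\alpha>0$ on $(0,t_1]$, and that (\ref{cond1}), (\ref{cond2}) and $\sigma>0$ hold at $t_1$. This fixes $\gamma(X)$, with $\gamma,\gamma_{,X},f_{,X}>0$, on an interval extending beyond $X_1$.

\subsection{The slow stage}

For $t\ge t_1$ we keep this $\gamma(X)$ and choose $U=\dot X>0$, which determines $K$. The state is $(\lambda,\sigma,h,X)$, with $p=\sqrt{2X+\lambda^2}$. By (\ref{evol}) it obeys
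\begin{equation}
\dot\lambda=-\alpha\lambda,\qquad \dot\sigma=-(\theta+2\tau p)\sigma+\frac{\gamma\lambda^2U}{p},\qquad
\dot h=\sigma w+\tau p(\sigma-p)+\frac{fU}{p},\qquad \dot X=U .
\label{slow}
\end{equation}
Equations (\ref{Z22}) and (\ref{Zperp}) become
\begin{align*}
pZ^{22}&=2I_1+(2\gamma+p^2\gamma_{,X})U, & I_1&=(f-1)\sigma+fw-f(1+f)p,\\
pZ_\perp&=4XI_2+2p^2f_{,X}U, & I_2&=\gamma p^2w-fw-(1+f)(\sigma+fp).
\end{align*}
Consider the open conditions
\begin{equation}
I_1>0,\qquad I_2>0,\qquad 2w>3(1+f)\sqrt{2X},\qquad p^2w>4X\sigma .
\label{open}
\end{equation}
Together with $\sigma>0$ and $U>0$ they imply stability. Indeed, the first two give $Z^{22}>0$ and $Z_\perp>0$, which is (S2) with the timelike vector $u^\mu=-\phi^\mu$. By (\ref{Sbound}), the last two give $\cS>0$, and hence $D=\cS/U>0$.

{\it The auxiliary orbit with $U=0$.} We first solve (\ref{slow}) with $U=0$, starting from the state at $t_1$. Then $X=X_1$, $f=2$, and
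\begin{equation}
\dot p=-\alpha\tau p,\qquad \dot w=(\sigma-\tau p)w,\qquad 3h^2+2\sigma w-3\lambda^2=\Lambda ,
\label{frozen}
\end{equation}
where the last expression is conserved, as one checks by differentiation. The variables $\lambda,\sigma,w$ stay positive. We establish three properties of this orbit.

(a) $I_1=\sigma+2w-6p$ is positive. If $I_1\le0$, then
\[
\Lambda\le3(w-p)^2+4w(3p-w)=12p^2-(w-3p)^2 ,
\]
which contradicts (\ref{cond2}) as long as $p\le p_1$. But while $I_1>0$ we have $\alpha>2p$ and $\theta>3p$, so $p$ decreases. Hence $I_1>0$ at all times. Since $p\ge\sqrt{2X_1}$, both $\lambda$ and $\sigma$ decay exponentially. By (\ref{frozen}) $h$ is bounded, so the orbit is global and $3h^2\to\Lambda$. As $h>-p_1$ and $\sqrt{\Lambda/3}>2p_1$, the limit is $h=+\sqrt{\Lambda/3}$.

(b) $w\ge\min(w_1,\sqrt\Lambda/2)>1/2$. Indeed, if $\dot w<0$ then $\sigma<p$, so $w>5p/2$ by (a). Then $\Lambda<3w^2+2pw<4w^2$.

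(c) $p^2w/\sigma$ increases, because
\[
\frac{d}{dt}\ln\frac{p^2w}{\sigma}=2(1-\tau)\sigma+(3-2\tau)w-3(1-\tau)p\ \ge\ w-3\sqrt{2X_1}>0 .
\]

Thus (\ref{cond1}) holds along the orbit and at its limit point, and it implies the last two conditions in (\ref{open}). It also implies that $p^2w/(2X)$ is at least $w$ and exceeds both $3\sigma$ and $6p$. Hence $I_2=2p^2w/X-2w-3\sigma-6p>0$. The argument in (a) gives $I_1>0$ at the limit point as well. The closure of the orbit therefore has a compact neighbourhood ${\cal N}$, with $X>0$ and inside the domain of $\gamma$, on which (\ref{open}) holds and $\alpha,\theta\ge c_0$ for some constant $c_0>0$.

{\it The actual solution.} Let $U_{\rm f}(t)>0$ be the value of $\dot X$ in the fast solution, continued slightly beyond $t_1$. Let $\rho$ be a smooth nondecreasing function, equal to $0$ for negative arguments and to $1$ for arguments above $1$. We set
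\begin{equation}
U=(1-\rho)\,U_{\rm f}(t)+\rho\,\frac{\cS}{kp^2+D_0},\qquad \rho=\rho\big(k(t-t_1)\big).
\label{control}
\end{equation}
Here $\cS$ and $D_0$ are the functions of the state given in (\ref{Sw}) and (\ref{D0}). For large $k$ the denominator is positive on ${\cal N}$. The solution of (\ref{slow}) with (\ref{control}) continues the fast stage smoothly. While it lies in ${\cal N}$ with $\sigma>0$, we have $\cS>0$ and $U>0$. Then $\dot\sigma\ge-(\theta+2\tau p)\sigma$, so $\sigma$ remains positive.

We show that the solution never leaves ${\cal N}$ if $k$ is large. Below, $C$ denotes constants independent of $k$. During the switching interval, of length $1/k$, the state moves by $O(1/k)$. Afterwards $U\le CV/k$, where $V=\sigma+\lambda^2$, because $\cS\le CV$ on ${\cal N}$. On any fixed time interval the solution therefore converges to the auxiliary orbit as $k\to\infty$. Moreover, for large $k$, Eq. (\ref{slow}) gives
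\begin{equation}
\dot V\le-\tfrac12c_0V,\qquad |\dot h|+|\dot X|\le CV
\label{decay}
\end{equation}
inside ${\cal N}$. After a time $T$, the variables $h$ and $X$ can thus change by at most $2CV(T)/c_0$. Choose $T$ so that the auxiliary orbit is very close to its limit point, and then choose $k$ large. The solution stays in ${\cal N}$ forever and converges:
\[
\lambda\to0,\qquad\sigma\to0,\qquad X\to X_\infty>0,\qquad h\to H ,
\]
with $H$ as close to $\sqrt{\Lambda/3}$ as we wish. In particular it is stable for all $t\ge t_1$.

For $t\ge t_1+1/k$, Eqs. (\ref{key}) and (\ref{control}) give $D=kp^2+D_0$. Comparison with (\ref{D0}) shows that $K_{,XX}=k$ there. So $K$ is a quadratic polynomial just below $X_\infty$, while $\gamma$ is analytic at $X_\infty$. Both $K$ and $G_3$ therefore extend from $[-1/2,X_\infty]$ to smooth functions on $\mathbb R$.

\subsection{Completion of the proof}

We extend $a$, $b$ and $\chi$ to $t<0$ as even functions, in agreement with the fast solution near $t=0$. The reflection $t\to-t$ preserves the metric and $\phi$, so the extension is a stable solution of the same theory.

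As $t\to\pm\infty$, Eq. (\ref{Zcomp}) shows that $Z^{01}\to0$ and $Z^{11}-Z^{22}\to0$. Also, $D$ and $Z^{22}$ tend to the positive limits of $kp^2+D_0$ and $2I_1/p$. Being continuous and nondegenerate with nondegenerate limits, $Z^{\mu\nu}$ is bounded together with its inverse. This proves (i). Since $\alpha>0$ for $t>0$, we also obtain (ii) and $\lambda\le1$. By (\ref{cond2}) we may take $H>\ell$, which gives (iv).

The curvature components are polynomials in $\lambda,\alpha,h,\dot\alpha,\dot h$, all of which are bounded. Along a causal geodesic with affine parameter $\nu$, let $W=dt/d\nu>0$, and let $v_i$ be the spatial frame components of the tangent. Then $|v|\le W$ and
\[
W\,\frac{dW}{dt}=-\alpha v_1^2-h(v_2^2+v_3^2).
\]
So $W$ is bounded on finite time intervals, and it does not increase at late times, when $\alpha,h>0$. The slices are complete and the speed is at most $1$, so the geodesic reaches every $t$, and $\int^\infty dt/W$ diverges. Past completeness follows by reflection. This proves (iii) and the theorem. \hfill$\square$

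\medskip

We close with three remarks. First, the reflection symmetry is not a fine tuning. Where $D>0$, the field equations can be solved for $\dot p,\dot\alpha,\dot h$, so solutions of the form (\ref{ansatz}) depend continuously on their data over finite times. Near the de Sitter end, (\ref{decay}) holds with $V=|\sigma|+\lambda^2$ for all nearby states, and similarly backwards in time near the other end. Since stability is an open condition, every solution of this form with data sufficiently close to ours at $t=0$ is a stable and complete de Sitter bounce.

Second, the curvature can be made arbitrarily small in Planck units. The replacements $g_{\mu\nu}\to r^2g_{\mu\nu}$, $K(X)\to r^{-2}K(r^2X)$ and $G_3(X)\to G_3(r^2X)$, with $r$ constant, multiply the action by $r^2$ and preserve (i)--(iv).

Third, the solution violates even the averaged null energy condition. Along the null geodesics in the $\pm x$ directions, with $d\nu=a\,dt$ and tangent $l^\mu$, the quantity $\vartheta=(h\pm\lambda)/a$ obeys $d\vartheta/d\nu=-\vartheta^2-\frac12R_{\mu\nu}l^\mu l^\nu$ and vanishes at both ends. Hence $\int T_{\mu\nu}l^\mu l^\nu d\nu=-2\int\vartheta^2d\nu<0$.

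\section{Conclusions}
\label{sec:concl}

We have proved that single-field Horndeski theory admits a geodesically complete bounce with negative spatial curvature that is free of ghost and gradient instabilities at all times. The gravitational action is that of general relativity, and the scalar propagates without degenerating at any finite or infinite time. The existence of completely stable Horndeski bounces, advocated in \cite{BCS}, is thus established, although by a different mechanism and in a different geometry. Within the theories (\ref{action}) and the backgrounds (\ref{ansatz}) the result is sharp: a stable de Sitter bounce exists with $c\kappa\ne0$, for arbitrarily small curvature relative to the asymptotic Hubble scale, and none exists with $c\kappa=0$. The flat FRW no-go theorem itself remains valid.

The construction has limitations. Stability is meant in the short-wavelength sense of the no-go theorem, and we have not studied long-wavelength or nonlinear inhomogeneous perturbations. The shear is not small near the bounce, and $b(t)$ contracts briefly after $t=0$ before it expands. In the fast stage the sound speed is of order $1/\epsilon$. This produces no closed signal curves, because $t$ is a global time function for both metrics, but we do not know whether a subluminal example exists. Finally, we have not optimized the parameters or attempted a comparison with observations.

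\end{document}
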